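\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sch}{\mathscr S}
\newcommand{\St}{\widetilde S}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jap}[1]{\langle #1\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Weighted symbol spaces and absorption]{Weighted symbol spaces, wave packets, and an absorption argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Hitrik and Johnson on Weyl operators with symbols in Sj\"ostrand's spaces $\St(m)$: boundedness on modulation spaces, and continuity of the composition product. The proofs start from the definition of $\St(m)$. They use no pseudodifferential calculus and no complex analysis, the one substantial step being a geometric mean of two elementary bounds.
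\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}
\label{sec_intro}

\noindent
The Sj\"ostrand class, which goes back to \cite{Sj94}, \cite{Sj95}, is an algebra of symbols defined by a condition on localized Fourier transforms in place of bounds on derivatives. It is one of the modulation spaces of Feichtinger \cite{Fe83}. Gr\"ochenig and Heil \cite{GrHe99} proved that the corresponding operators are bounded on modulation spaces, and Gr\"ochenig \cite{Gr06} later derived the main properties of the class from the matrix of an operator in a system of wave packets.

\medskip
\noindent
In \cite{Sj08}, Sj\"ostrand attached a symbol space $\St(m)$ to each order function $m$ on the cotangent bundle of phase space, and proved theorems on $L^2$ boundedness and on composition. Hitrik and Johnson \cite{HiJo25} extended the first of these to modulation spaces, and added uniqueness and continuity statements to the second. Our aim is to give a short and self-contained proof of both of their theorems. We begin with the definitions.

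\medskip
\noindent
The Weyl quantization of $a\in\Sch'(\R^{2d})$ is the operator $a^w:\Sch(\R^d)\to\Sch'(\R^d)$,
\begin{equation}
\label{weyl}
a^wu(x)=\frac1{(2\pi)^d}\iint e^{i(x-y)\cdot\theta}a\Big(\frac{x+y}2,\theta\Big)u(y)\,dy\,d\theta .
\end{equation}
Put $\jap X=(1+|X|^2)^{1/2}$. An order function on $\R^{2d}$ is a Borel function $m>0$ such that, with some constants $C_0,N_0>0$,
\begin{equation}
\label{order}
m(X)\le C_0\jap{X-Y}^{N_0}m(Y),\quad X,Y\in\R^{2d}.
\end{equation}
Measurability is no restriction, since \eqref{order} implies that the lower semicontinuous function $\sup_Y m(Y)\jap{X-Y}^{-N_0}$ lies between $m$ and $C_0m$. For each $d$, fix a lattice $\Gamma\subset\R^{2d}$ and a function $\chi\in\Sch(\R^{2d})$ whose translates $\chi_\gamma=\chi(\cdot-\gamma)$, $\gamma\in\Gamma$, add up to $1$. The space $\St(m)$ of \cite[Definition 2.1]{Sj08} consists of the $u\in\Sch'(\R^d)$ for which
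\begin{equation}
\label{defS}
\norm u_{\St(m)}=\sup_{\gamma\in\Gamma}\frac{\norm{\chi_\gamma^wu}_{L^2(\R^d)}}{m(\gamma)}<\infty .
\end{equation}

\medskip
\noindent
We write $(u,v)=\jap{u,\overline v}$ for the extension of the $L^2$ scalar product to $\Sch'\times\Sch$. A function $g\in\Sch(\R^d)$ with $\norm g_{L^2}^2=(2\pi)^{-d}$ will be called a window. Its wave packets and the associated short-time Fourier transform are
\[
g_X(t)=e^{it\cdot\xi}g(t-x),\quad V_gu(X)=(u,g_X),\quad X=(x,\xi)\in\R^{2d}.
\]
Fix any window $g$ on $\R^n$. For $1\le p\le\infty$, the modulation space $M^p(\R^n)$ is the set of $u\in\Sch'(\R^n)$ with $\norm u_{M^p}=\norm{V_gu}_{L^p}<\infty$. The definition by an FBI-Bargmann transform used in \cite{HiJo25} is the case of a Gaussian window, see Appendix \ref{app}. Finally, we need the linear bijection of $\R^{2d}\times\R^{2d}$ given by
\begin{equation}
\label{defq}
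q(X,Y)=\Big(\frac{X+Y}2,\,J^{-1}(Y-X)\Big),\quad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
In the two theorems, $E=T^*\R^n$ and its dual $E^*$ are both identified with $\R^{2n}$. The symbols are distributions on $E$, so \eqref{defS} is applied to them with $d=2n$.

\begin{theo}[{\cite[Theorem 1.1]{HiJo25}}]
\label{theo_bounded}
Let $m$ be an order function on $E\times E^*$, let $1\le p\le\infty$, and suppose that
\begin{equation}
\label{defM}
\mathcal Mf(x)=\int_Em(q(x,y))f(y)\,dy
\end{equation}
defines a bounded operator on $L^p(E)$. Then for every $a\in\St(m)$, the operator $a^w$ extends to a bounded operator on $M^p(\R^n)$, and
\begin{equation}
\label{main}
\norm{a^wu}_{M^p}\le C\norm a_{\St(m)}\norm{\mathcal M}_{\mathcal L(L^p,L^p)}\norm u_{M^p},\quad u\in M^p(\R^n),
\end{equation}
where $C$ does not depend on $a$, $u$, or $p$. If
\[
A=\max\Big(\sup_x\int_Em(q(x,y))\,dy,\ \sup_y\int_Em(q(x,y))\,dx\Big)
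\]
is finite, then \eqref{main} holds for all $p$, with $A$ in place of the norm of $\mathcal M$.
\end{theo}

\noindent
{\it Remark}. The case $p=2$ was proved by Bony \cite{Bo94} and by Sj\"ostrand \cite[Theorem 3.1]{Sj08}. For $p=\infty$, the estimate is stated in \cite{HiJo25} for Schwartz functions $u$. Here it is obtained on all of $M^\infty(\R^n)$.

\medskip
\noindent
Let us write $u_j\rightharpoonup u$ in $\St(m)$ when $u\in\St(m)$, the sequence $u_j$ is bounded in $\St(m)$, and $u_j\to u$ in $\Sch'$. A linear or bilinear map between such spaces is called weakly sequentially continuous if it preserves this convergence. For Schwartz symbols, the Weyl product is defined by $(a_1\#a_2)^w=a_1^w\circ a_2^w$.

\begin{theo}[{\cite[Theorem 1.2]{HiJo25}}]
\label{theo_compos}
Let $m_1,m_2$ be order functions on $E\times E^*$ such that
\begin{equation}
\label{defm3}
m_3(q(x,y))=\int_Em_1(q(x,z))\,m_2(q(z,y))\,dz
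\end{equation}
is finite for some $(x,y)$. Then $m_3$ is finite everywhere and is an order function. There is exactly one weakly sequentially continuous bilinear map $\#:\St(m_1)\times\St(m_2)\to\St(m_3)$ which agrees with the Weyl product on $\Sch(E)\times\Sch(E)$. It satisfies
\begin{equation}
\label{normprod}
\norm{a_1\#a_2}_{\St(m_3)}\le C\norm{a_1}_{\St(m_1)}\norm{a_2}_{\St(m_2)} .
\end{equation}
Moreover, $a_1^w\circ a_2^w$ is well defined from $\Sch(\R^n)$ to $\Sch'(\R^n)$ and equals $(a_1\#a_2)^w$.
\end{theo}

\medskip
\noindent
Both theorems rest on the estimate
\begin{equation}
\label{matrix_intro}
\abs{(a^wg_y,g_x)}\le C\norm a_{\St(m)}\,m(q(x,y)).
\end{equation}
The proofs in \cite{HiJo25} work in spaces of entire functions, using the rank one decomposition of \cite{HiLaSjZe} and, for Theorem \ref{theo_bounded}, a duality argument with the Bergman projection. A shorter route is already available in the literature. By an identity of Gr\"ochenig \cite[Lemma 3.1]{Gr06}, the left hand side of \eqref{matrix_intro} is the modulus of a short-time Fourier transform of $a$, and \cite[Proposition 5.1]{Sj08} gives a pointwise bound for such a transform. On either route, the real work is the passage from the definition \eqref{defS} to a pointwise bound, and it is quoted from \cite{Sj08}. Sj\"ostrand makes this passage by constructing $\psi\in\Sch$ with $\sum_\gamma\psi_\gamma^w\chi_\gamma^w=1$, see \cite[Lemma 2.3]{Sj08}. The construction requires the symbolic calculus and $L^2$ boundedness for $S^0_{0,0}$, the inversion of an operator in that class, and Beals' lemma to recognize the inverse as a pseudodifferential operator.

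\medskip
\noindent
Our contribution is to remove this construction. The wave packet coefficients of $\chi_\gamma^wa$ obey two immediate bounds. One involves the norm \eqref{defS} but has no decay away from $\gamma$. The other decays rapidly but involves the supremum that we wish to estimate. Their geometric mean is summable over $\gamma$ and contains only the square root of that supremum, which can then be absorbed. Nothing has to be inverted, and no property of $\St(m)$ is assumed. Beyond basic distribution theory, we use only Fourier inversion, Plancherel's theorem, Schur's test, and, for Theorem \ref{theo_compos}, the Schwartz kernel theorem.

\medskip
\noindent
The remaining ingredients are known. Lemma \ref{lem_matrix} is Gr\"ochenig's identity, and the statement of Proposition \ref{prop_key} is essentially Sj\"ostrand's. Deducing boundedness and composition from a majorant of the matrix is the scheme of \cite{Gr06} and \cite{Sj08}. The device of absorbing twice, first to prove finiteness and then to obtain a uniform constant, is borrowed from the theory of maximal functions, see \cite{FeSt72}, \cite{Ry99}. Norm equivalences related to Proposition \ref{prop_key}, for localization operators, were obtained in \cite{DoGr11}, \cite{Ro12}.

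\medskip
\noindent
Section \ref{sec_prelim} contains the absorption argument. Theorems \ref{theo_bounded} and \ref{theo_compos} are deduced from it in Sections \ref{sec_bounded} and \ref{sec_compos}, and Appendix \ref{app} compares the two definitions of $M^p(\R^n)$. Constants may depend on the windows, on $\Gamma$ and $\chi$, and on the constants in \eqref{order}. Any other dependence is indicated.

\section{Wave packets and symbol spaces}
\label{sec_prelim}

\noindent
Let $g$ be a window on $\R^d$. If $v\in\Sch(\R^d)$, then $V_gv$ is the Fourier transform in $t$ of the Schwartz function $(x,t)\mapsto v(t)\overline{g(t-x)}$. Hence $V_g:\Sch(\R^d)\to\Sch(\R^{2d})$ is continuous. Fourier inversion in $\xi$, followed by integration in $x$, gives
\begin{equation}
\label{inversion}
v=\int V_gv(X)\,g_X\,dX .
\end{equation}
The map $X\mapsto g_X\in\Sch$ is continuous, and each seminorm of $g_X$ grows at most polynomially. The integral \eqref{inversion} therefore converges in $\Sch$. For the same reason, if $u\in\Sch'(\R^d)$ then $V_gu$ is continuous and of polynomial growth. Pairing $u$ with \eqref{inversion}, we obtain
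\begin{equation}
\label{parseval}
(u,v)=\int V_gu(X)\,\overline{V_gv(X)}\,dX,\quad u\in\Sch',\ v\in\Sch .
\end{equation}

\medskip
\noindent
Define the matrix of $a^w$ by
\[
K_a(X,Y)=(a^wg_Y,g_X),\quad X,Y\in\R^{2d}.
\]

\begin{lemma}[{\cite[Lemma 3.1]{Gr06}}]
\label{lem_matrix}
There is a window $G$ on $\R^{2d}$ such that for all $a\in\Sch'(\R^{2d})$,
\begin{equation}
\label{identity}
\abs{K_a(X,Y)}=(2\pi)^{-d/2}\abs{V_Ga(q(X,Y))}.
\end{equation}
\end{lemma}

\begin{proof}
The meaning of \eqref{weyl} is that $(a^wu,v)=(2\pi)^{-d/2}(a,W(v,u))$, where
\[
W(v,u)(t,\tau)=(2\pi)^{-d/2}\int e^{-is\cdot\tau}\,v(t+s/2)\,\overline{u(t-s/2)}\,ds\in\Sch(\R^{2d}).
\]
Plancherel's theorem gives $\norm{W(v,u)}_{L^2}=\norm v_{L^2}\norm u_{L^2}$, so $G=W(g,g)$ is a window. For $X=(x,\xi)$ and $Y=(y,\eta)$, the substitution $s\mapsto s+x-y$ yields
\[
W(g_X,g_Y)(t,\tau)=e^{\frac i2(x-y)\cdot(\xi+\eta)}\,e^{i(t\cdot(\xi-\eta)+\tau\cdot(y-x))}\,G\Big((t,\tau)-\frac{X+Y}2\Big).
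\]
As $(\xi-\eta,y-x)=J^{-1}(Y-X)$, this is $G_{q(X,Y)}$ times a constant of modulus one.
\end{proof}

\medskip
\noindent
We now come to the main step. For $u\in\Sch'(\R^d)$, put
\[
[u]_m=\sup_{X\in\R^{2d}}\frac{\abs{V_gu(X)}}{m(X)}\in[0,\infty].
\]

\begin{prop}
\label{prop_key}
Let $m$ satisfy \eqref{order}. There is a constant $C$, depending on $m$ only through $C_0$ and $N_0$, such that
\begin{equation}
\label{equiv}
C^{-1}\norm u_{\St(m)}\le[u]_m\le C\norm u_{\St(m)},\quad u\in\Sch'(\R^d).
\end{equation}
\end{prop}

\begin{proof}
The operator $\chi_\gamma^w$ has its kernel in $\Sch$, so $u_\gamma=\chi_\gamma^wu$ is a Schwartz function, and $(u_\gamma,g_X)=(u,\overline\chi_\gamma^{\,w}g_X)$. By \eqref{parseval},
\begin{equation}
\label{piece}
V_gu_\gamma(X)=\int K_{\chi_\gamma}(X,Y)\,V_gu(Y)\,dY .
\end{equation}
Since $V_G\chi$ is a Schwartz function, \eqref{identity} shows that for every $N$,
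\begin{equation}
\label{decay}
\abs{K_{\chi_\gamma}(X,Y)}=(2\pi)^{-d/2}\abs{V_G\chi(q(X-\gamma,Y-\gamma))}\le C_N\jap{X-\gamma}^{-N}\jap{Y-\gamma}^{-N}.
\end{equation}
The series $\sum\chi_\gamma=1$ converges boundedly, so $\sum_\gamma K_{\chi_\gamma}(X,Y)=(g_Y,g_X)$. By \eqref{decay} we may sum \eqref{piece} under the integral sign, and \eqref{parseval} then gives
\begin{equation}
\label{sum}
V_gu(X)=\sum_{\gamma\in\Gamma}V_gu_\gamma(X).
\end{equation}

\medskip
\noindent
{\it The case $[u]_m<\infty$.} Fix $N=N_0+2d+1$. Inserting \eqref{decay}, with exponent $2N$, into \eqref{piece} and using \eqref{order}, we get
\begin{equation}
\label{first}
\abs{V_gu_\gamma(X)}\le C\,[u]_m\,m(\gamma)\jap{X-\gamma}^{-2N}.
\end{equation}
We have $\norm{u_\gamma}_{L^2}=\norm{V_gu_\gamma}_{L^2}$ by \eqref{parseval}, so this proves the first inequality in \eqref{equiv}. On the other hand, $\norm{g_X}_{L^2}\le1$, and the Cauchy--Schwarz inequality gives
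\begin{equation}
\label{second}
\abs{V_gu_\gamma(X)}\le\norm{u_\gamma}_{L^2}\le\norm u_{\St(m)}\,m(\gamma).
\end{equation}
Estimate each term of \eqref{sum} by the geometric mean of \eqref{first} and \eqref{second}:
\[
\abs{V_gu(X)}\le C\,[u]_m^{1/2}\norm u_{\St(m)}^{1/2}\sum_{\gamma\in\Gamma}m(\gamma)\jap{X-\gamma}^{-N}\le C'\,[u]_m^{1/2}\norm u_{\St(m)}^{1/2}\,m(X).
\]
Thus $[u]_m\le C'[u]_m^{1/2}\norm u_{\St(m)}^{1/2}$. As $[u]_m$ is finite, the second inequality in \eqref{equiv} follows.

\medskip
\noindent
{\it Finiteness.} It remains to show that $\norm u_{\St(m)}<\infty$ implies $[u]_m<\infty$. Choose $L\ge0$ with $V_gu=\mathcal O(\jap X^L)$, and set $m_\varepsilon(X)=m(X)+\varepsilon\jap X^L$ for $\varepsilon>0$. Then $[u]_{m_\varepsilon}<\infty$, and $m_\varepsilon$ satisfies \eqref{order} with the constants $\max(C_0,2^{L/2})$ and $\max(N_0,L)$, which do not depend on $\varepsilon$. The case already treated gives
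\[
\abs{V_gu(X)}\le C_L\norm u_{\St(m_\varepsilon)}\,m_\varepsilon(X)\le C_L\norm u_{\St(m)}\,m_\varepsilon(X).
\]
Letting $\varepsilon\to0$, we find that $[u]_m<\infty$. The first case now applies to $m$ itself, with a constant independent of $L$.
\end{proof}

\noindent
{\it Remark}. The quantity $[u]_m$ does not involve $\Gamma$ or $\chi$, so we have also proved that $\St(m)$ is independent of these choices.

\section{Boundedness on modulation spaces}
\label{sec_bounded}

\noindent
In this section we prove Theorem \ref{theo_bounded}. Let $g$ be the fixed window on $\R^n$, and write $V=V_g$ and $\mu=m\circ q$. Lemma \ref{lem_matrix} with $d=n$, together with Proposition \ref{prop_key} for $d=2n$ and the window $G$, gives
\begin{equation}
\label{matrix}
C^{-1}\norm a_{\St(m)}\le\sup_{x,y\in E}\frac{\abs{K_a(x,y)}}{\mu(x,y)}\le C\norm a_{\St(m)},\quad a\in\Sch'(E).
\end{equation}
Let $a\in\St(m)$ and $u\in\Sch(\R^n)$. Applying $a^w$ to \eqref{inversion}, we get
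\begin{equation}
\label{action}
(a^wu,v)=\int_E(a^wg_y,v)\,Vu(y)\,dy,\quad v\in\Sch(\R^n).
\end{equation}
The choice $v=g_x$ gives
\begin{equation}
\label{pointwise}
V(a^wu)(x)=\int_EK_a(x,y)\,Vu(y)\,dy,\qquad\abs{V(a^wu)}\le C\norm a_{\St(m)}\,\mathcal M\abs{Vu}.
\end{equation}
Taking $L^p$ norms, we obtain \eqref{main} for Schwartz functions.

\medskip
\noindent
The same formula defines $a^w$ on a larger space. By \eqref{order},
\begin{equation}
\label{shift}
\mu(x,y)\le C\jap{x-x'}^{N_0}\mu(x',y).
\end{equation}
Consequently, if $f\ge0$ and $\mathcal Mf$ is finite at one point, then it is finite everywhere and satisfies an estimate of the form \eqref{order}. Let $\mathcal D(m)$ be the space of all $u\in\Sch'(\R^n)$ for which $\mathcal M\abs{Vu}$ is finite. By \eqref{parseval}, \eqref{matrix}, and \eqref{shift},
\[
\abs{(a^wg_y,v)}\le C\norm a_{\St(m)}\,\mu(0,y)\int_E\jap x^{N_0}\abs{Vv(x)}\,dx .
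\]
For $u\in\mathcal D(m)$, the right hand side of \eqref{action} thus converges absolutely and is continuous in $v\in\Sch$. We take it as the definition of $a^wu\in\Sch'(\R^n)$, and then \eqref{pointwise} holds for all $u\in\mathcal D(m)$.

\medskip
\noindent
If $\mathcal M$ is bounded on $L^p$ and $u\in M^p(\R^n)$, then $\mathcal M\abs{Vu}\in L^p$. Hence $u\in\mathcal D(m)$, and \eqref{pointwise} gives \eqref{main}, with the constant of \eqref{matrix}. The last assertion of the theorem follows from Schur's test, $\norm{\mathcal M}_{\mathcal L(L^p,L^p)}\le A$. This proves Theorem \ref{theo_bounded}. \qed

\section{Approximation and composition}
\label{sec_compos}

\noindent
We first record two consequences of Proposition \ref{prop_key} and \eqref{parseval}, valid in any dimension. The inclusions $\Sch\subset\St(m)\subset\Sch'$ are continuous. Furthermore, by dominated convergence, if $u\in\St(m)$ and $u_j$ is bounded in $\St(m)$, then
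\begin{equation}
\label{conv}
u_j\rightharpoonup u\quad\Longleftrightarrow\quad V_gu_j\to V_gu\ \text{ pointwise}.
\end{equation}
The next two propositions are \cite[Proposition 2.1 and Theorem 4.2]{HiJo25}.

\begin{prop}
\label{prop_density}
For every $u\in\St(m)$ there are $u_j\in\Sch(\R^d)$ with $u_j\rightharpoonup u$ in $\St(m)$.
\end{prop}

\begin{proof}
Set $u_j=\int_{|Y|\le j}V_gu(Y)\,g_Y\,dY\in\Sch$. Then $u_j\to u$ in $\Sch'$ by \eqref{parseval}. Since $\abs{(g_Y,g_X)}=\abs{V_gg(X-Y)}$ and $V_gg\in\Sch$, we have
\[
\abs{V_gu_j}\le\abs{V_gu}*\abs{V_gg}\le C\,[u]_m\,m .
\]
By Proposition \ref{prop_key}, the sequence is bounded in $\St(m)$.
\end{proof}

\begin{prop}
\label{prop_action}
Let $m$ and $f$ be order functions on $E\times E^*$ and on $E$, respectively, with $\mathcal Mf$ finite at some point, and let $a\in\St(m)$. Then $\mathcal Mf$ is an order function, $\St(f)\subset\mathcal D(m)$, and
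\[
\norm{a^wu}_{\St(\mathcal Mf)}\le C\norm a_{\St(m)}\norm u_{\St(f)},\quad u\in\St(f).
\]
The map $a^w:\St(f)\to\St(\mathcal Mf)$ is the only weakly sequentially continuous extension of $a^w|_{\Sch(\R^n)}$.
\end{prop}

\begin{proof}
The first assertion follows from \eqref{shift}. Proposition \ref{prop_key} gives $\abs{Vu}\le C\norm u_{\St(f)}f$. Hence $u\in\mathcal D(m)$, and the estimate follows from \eqref{pointwise} and Proposition \ref{prop_key} again. If $u_j\rightharpoonup u$, dominated convergence in \eqref{pointwise} shows that $V(a^wu_j)\to V(a^wu)$ pointwise, so $a^wu_j\rightharpoonup a^wu$ by \eqref{conv}. Uniqueness follows from Proposition \ref{prop_density}.
\end{proof}

\noindent
{\it Remark}. The extension in Theorem \ref{theo_bounded} is the natural one. For $p=\infty$ we have $M^\infty(\R^n)=\St(1)$, and Proposition \ref{prop_action} applies. For $p<\infty$ it is the extension by continuity. Indeed, the $u_j$ in the proof of Proposition \ref{prop_density} satisfy $\abs{V(u-u_j)}\le(1_{|Y|>j}\abs{Vu})*\abs{Vg}$, so they converge to $u$ in $M^p(\R^n)$ when $u$ belongs to that space.

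\bigskip
\noindent
We turn to Theorem \ref{theo_compos}. Write $\mu_k=m_k\circ q$, and let $\mathcal M_k$ be the integral operator with kernel $\mu_k$. We may assume that $m_1$ and $m_2$ have the same exponent $N_0$. Applying \eqref{order} to each factor in \eqref{defm3}, we get
\[
\mu_3(x,y)\le C\jap{x-x'}^{N_0}\jap{y-y'}^{N_0}\mu_3(x',y').
\]
Thus $m_3$ is finite everywhere and is an order function.

\medskip
\noindent
Let $a_k\in\St(m_k)$, $k=1,2$, and take $h(y)=\jap y^{-N}$ with $N>N_0+2n$. Then $\mathcal M_2h$ and $\mathcal M_3h$ are finite, and $\mathcal M_1\mathcal M_2h=\mathcal M_3h$ by Tonelli's theorem. Proposition \ref{prop_action} provides a chain of continuous maps
\[
\Sch(\R^n)\hookrightarrow\St(h)\xrightarrow{\ a_2^w\ }\St(\mathcal M_2h)\xrightarrow{\ a_1^w\ }\St(\mathcal M_3h)\hookrightarrow\Sch'(\R^n).
\]
By the Schwartz kernel theorem, every continuous linear map $\Sch(\R^n)\to\Sch'(\R^n)$ has a unique Weyl symbol in $\Sch'(E)$. We define $a_1\#a_2$ to be the symbol of $a_1^w\circ a_2^w$. This product is bilinear, and it is the usual one when $a_1,a_2\in\Sch(E)$. Formula \eqref{pointwise} for $a=a_1$ and $u=a_2^wg_y$ reads
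\begin{equation}
\label{product}
K_{a_1\#a_2}(x,y)=\int_EK_{a_1}(x,z)\,K_{a_2}(z,y)\,dz .
\end{equation}
By the second inequality in \eqref{matrix}, the right hand side is bounded in modulus by $C\norm{a_1}_{\St(m_1)}\norm{a_2}_{\St(m_2)}\mu_3(x,y)$. The first inequality in \eqref{matrix} then gives $a_1\#a_2\in\St(m_3)$ and \eqref{normprod}.

\medskip
\noindent
Suppose finally that $a_{k,j}\rightharpoonup a_k$ in $\St(m_k)$, and put $c_j=a_{1,j}\#a_{2,j}-a_1\#a_2$. This sequence is bounded in $\St(m_3)$ by \eqref{normprod}. We have $K_{a_{k,j}}\to K_{a_k}$ pointwise, with $\abs{K_{a_{k,j}}}\le\mathcal O(1)\mu_k$ uniformly in $j$. Dominated convergence in \eqref{product} gives $K_{c_j}\to0$ pointwise. By \eqref{identity} this means that $V_Gc_j\to0$ pointwise, so $c_j\rightharpoonup0$ by \eqref{conv}. The product is therefore weakly sequentially continuous, and Proposition \ref{prop_density} shows that it is the only such extension. This proves Theorem \ref{theo_compos}. \qed

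\appendix
\section{Bargmann transforms and Gaussian windows}
\label{app}

\noindent
We check here that the norms on $M^p(\R^n)$ used in \cite{HiJo25} are covered by Theorem \ref{theo_bounded}. Consider a holomorphic quadratic form on $\C^n\times\C^n$,
\[
\varphi(z,t)=\tfrac12Pz\cdot z+Bz\cdot t+\tfrac12Dt\cdot t,\quad\det B\ne0,\quad\operatorname{Im}D>0,
\]
with $P$ and $D$ symmetric, and put
\[
\mathcal Tu(z)=C_\varphi\int_{\R^n}e^{i\varphi(z,t)}u(t)\,dt,\qquad\Phi(z)=\sup_{t\in\R^n}\big(-\operatorname{Im}\varphi(z,t)\big).
\]
The norm in question is $\norm{e^{-\Phi}\mathcal Tu}_{L^p(\C^n)}$.

\medskip
\noindent
Since $B$ and $\operatorname{Im}D$ are invertible, the equation $Bz=-(Dx+\xi)$ defines a real linear bijection $z\mapsto(x,\xi)$ from $\C^n$ to $\R^{2n}$. In these coordinates,
\[
\varphi(z,t)=\tfrac12D(t-x)\cdot(t-x)-t\cdot\xi+r(z),\qquad r(z)=\tfrac12Pz\cdot z-\tfrac12Dx\cdot x .
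\]
It follows that $\Phi=-\operatorname{Im}r$. If $g$ is the window proportional to $\overline{e^{iDt\cdot t/2}}$, then
\[
e^{-\Phi(z)}\abs{\mathcal Tu(z)}=c\abs{V_gu(x,\xi)},\quad u\in\Sch'(\R^n),
\]
for a constant $c>0$. Hence $\norm{e^{-\Phi}\mathcal Tu}_{L^p}$ is a constant multiple of $\norm{V_gu}_{L^p}$, and the two norms give rise to the same operator norm on $M^p(\R^n)$.

\end{document}
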